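\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{remark}
\newtheorem{exm}[equation]{Example}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}

\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}

\newcommand{\defi}[1]{\emph{\textsf{#1}}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\kbar}{\overline{k}}
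\newcommand{\Qlbar}{\overline{\Q}_\ell}
\newcommand{\Hprim}{H_{\mathrm{prim}}}

\begin{document}

\title[Zeta functions and interior cohomology]{Zeta functions of alternate mirror families via interior cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Doran, Kelly, Salerno, Sperber, Voight, and Whitcher on common factors of zeta functions of Calabi--Yau invertible pencils. On the torus, all pencils with given dual weights are finite covers of one hypersurface, and the factor comes from the interior cohomology of that hypersurface. The proof uses only the formal properties of \'etale cohomology and the classical eigenspace decomposition for the Fermat hypersurface. It gives an integral factor whose degree is exactly the order of the Picard--Fuchs equation, and it needs no nondegeneracy hypothesis.
\end{abstract}

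\maketitle

\section{Introduction}

\subsection{Motivation}

Let $X \subset \PP^n$ be a smooth hypersurface over a finite field $\F_q$. Its point counts over all extensions of $\F_q$ are recorded by a single polynomial $P_X(T) \in 1+T\Z[T]$, through the zeta function
\[
Z(X,T) := \exp\left(\sum_{s=1}^\infty \#X(\F_{q^s})\frac{T^s}{s}\right)
= \frac{P_X(T)^{(-1)^n}}{(1-T)(1-qT)\cdots(1-q^{n-1}T)}.
\]
Symmetries of $X$ tend to make $P_X(T)$ factor. The model case is the pencil
\begin{equation}\label{eqn:dwork}
x_0^{n+1}+\dots+x_n^{n+1}=(n+1)\psi x_0\cdots x_n
\end{equation}
studied by Dwork \cite{Dwork}. For $n=4$, Candelas--de la Ossa--Rodriguez-Villegas \cite{CORV} found that one of its factors reappears in the zeta function of the mirror family.

The same mirror can be built from pencils other than \eqref{eqn:dwork} \cite{DGJ}, and the construction of Berglund--H\"ubsch \cite{BH} supplies such alternate families in every dimension. Doran--Kelly--Salerno--Sperber--Voight--Whitcher \cite{DKSSVW} proved that the zeta functions of these families again have a factor in common. Kloosterman \cite{Kloosterman} then gave a second proof, in greater generality. Both proofs rest on computations in $p$-adic cohomology.

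In this paper, we obtain the common factor from a formal observation. A cohomology class with compact support can be pulled back along any finite cover and then extended by zero to any compactification. So we never have to examine how the pencils meet the coordinate hyperplanes.

\subsection{Main theorem}

Let $n \geq 2$. Let $A=(a_{ij})$ be a nonsingular matrix with rows $a_0,\dots,a_n \in \Z_{\geq 0}^{n+1}$, each summing to $n+1$, and put
\[ F_A := x^{a_0}+\dots+x^{a_n}, \qquad x^{a_i}:=x_0^{a_{i0}}\cdots x_n^{a_{in}}. \]
We assume that $F_A$ is \defi{invertible}, meaning that its only critical point in $\C^{n+1}$ is the origin. Its \defi{dual weights} $\bq=(q_0,\dots,q_n)$ are the positive integers with greatest common divisor $1$ that make $F_{A^T}$ quasihomogeneous.\footnote{For $n=1$, positivity of the dual weights forces $F_A=x_0^2+x_1^2$, and Theorem \ref{thm:main} holds trivially with $R_\psi=P_{X_{A,\psi}}$.} In other words, the entries of $\sum_i q_ia_i$ are all equal. Adding these entries shows that
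\begin{equation}\label{eqn:weights}
q_0a_0+\dots+q_na_n=(d,\dots,d), \qquad\text{where } d:=q_0+\dots+q_n.
\end{equation}
(The integer $d$ is written $d^T$ in \cite{DKSSVW}.) The associated \defi{invertible pencil} of Calabi--Yau $(n-1)$-folds in $\PP^n$ is
\[ X_{A,\psi}\colon\quad F_A=d\psi\, x_0\cdots x_n. \]
It carries an action of the group $\SL(F_A)$ of diagonal matrices of determinant $1$ that fix $F_A$. Finally, let
\begin{equation}\label{eqn:D}
D(\bq):=\#\{j \in \Z/d\Z : jq_i \neq 0 \text{ in $\Z/d\Z$ for all $i$}\}.
\end{equation}
This is $d$ minus the number of fractions $j/d \in [0,1)$ that lie in some $\frac{1}{q_i}\Z$, so it is the integer $D(q_0,\dots,q_n)$ of \cite[\S 4.1]{DKSSVW}. By G\"ahrs \cite[Theorem 2.8]{Gahrs}, it is the order of the Picard--Fuchs equation of the holomorphic form. We use only the formula \eqref{eqn:D}.

\begin{thm}\label{thm:main}
Let $X_{A,\psi}$ and $X_{B,\psi}$ be invertible pencils in $\PP^n$, both with dual weights $\bq$. Suppose that $\gcd(q,d)=1$ and that both fibers at $\psi \in \F_q$ are smooth. Then $P_{X_{A,\psi}}(T)$ and $P_{X_{B,\psi}}(T)$ are divisible by a polynomial $R_\psi(T) \in 1+T\Z[T]$ that depends only on $\bq$, $\psi$, and $\F_q$, and
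\[ \deg R_\psi(T)=D(\bq). \]
Moreover, $\deg R_\psi(T) \leq \dim_\C \Hprim^{n-1}(X_{A,t},\C)^{\SL(F_A)}$ for every smooth complex fiber $X_{A,t}$.
\end{thm}

Theorem \ref{thm:main} contains the main theorem of \cite{DKSSVW} in both of its forms (Theorems 1.2.3 and 4.4.2 there). Those statements also assume that $\gcd(q,n+1)=1$ and that the fibers are nondegenerate, and they give a factor in $\Q[T]$ of degree at least $D(\bq)$.

The proof compares $X_{A,\psi}$ with two varieties that depend only on the dual weights:
\begin{align}
V_\psi \subset \G_m^{n+1}\colon&\quad y_0+\dots+y_n=d\psi, \quad y_0^{q_0}\cdots y_n^{q_n}=1; \label{eqn:V}\\
Y_\psi \subset \PP^n\colon&\quad z_0^d+\dots+z_n^d=d\psi\, z_0^{q_0}\cdots z_n^{q_n}. \label{eqn:Y}
\end{align}
Away from the coordinate hyperplanes, both $X_{A,\psi}$ and $Y_\psi$ are finite covers of $V_\psi$. The first cover shows that the image of $H_c^{n-1}(V_\psi) \to H^{n-1}(V_\psi)$ contributes a factor to $P_{X_{A,\psi}}(T)$. The second lets us compute the degree of this factor on the Fermat hypersurface $Y_0$.

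The original proof \cite{DKSSVW} goes through Dwork cohomology, the Picard--Fuchs equation and its irreducibility, the existence and uniqueness of a Frobenius structure, and $p$-adic formulas for the unit root. Earlier, Miyatani \cite{Miyatani} had used Gauss sums to obtain a factor in $\overline{\Q}[T]$ under divisibility conditions on $q$.

The work closest to ours is that of Kloosterman \cite[\S 2]{Kloosterman}. For $q$ prime to $(n+1)\det A\det B$, he already obtains a rational factor of degree exactly $D(\bq)$. He also treats weighted projective spaces and finds larger common factors, which we do not pursue. Following Shioda \cite{Shioda}, he covers both pencils by a deformed Fermat hypersurface whose degree clears the denominators of $A^{-1}$ and $B^{-1}$. The covering maps are only rational, and the main task is to show that no cohomology is lost. To do so, he lifts to characteristic zero, builds monomial bases by Griffiths--Dwork reduction, and carries them to Monsky--Washnitzer and rigid cohomology by comparison theorems. He then invokes an injectivity theorem of Katz \cite{Katz68} and checks that each invariant form extends across the coordinate hyperplanes. We keep his idea of comparing with a deformed Fermat hypersurface. What we add is the use of interior cohomology on a common quotient. It replaces all of the steps just listed by Lemma \ref{lem:interior} and Proposition \ref{prop:Y}(a), each proved in a few lines.

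The objects we use are known. The family $Y_\psi$ was studied by Katz \cite{Katz09}, and the dimension count in Proposition \ref{prop:Y}(b) is his. Monomial maps were applied to alternate mirrors by Bini--van Geemen--Kelly \cite{BvGK}. For $\psi\neq 0$, the variety $V_\psi$ is a model of Beukers--Cohen--Mellit \cite{BCM}. Roberts--Rodriguez Villegas \cite{RRV} extract hypergeometric motives from its compactly supported cohomology, and Abdelraouf \cite{Abdelraouf} counts points on its covers. Interior cohomology is borrowed from the theory of modular forms \cite{DeligneMF}.

\subsection{Implications}

Suppose that $F_A$ is a sum, in disjoint sets of variables, of Fermat terms $x^{n+1}$ and loops $x_1^nx_2+\dots+x_m^nx_1$. Then each column of $A$ sums to $n+1$, so $\bq=(1,\dots,1)$ and $Y_\psi$ is the pencil \eqref{eqn:dwork}. Every nonzero $j$ is now counted in \eqref{eqn:D}, and we recover \cite[Corollary 1.2.4]{DKSSVW}.

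\begin{cor}
If $\bq=(1,\dots,1)$ in Theorem \textup{\ref{thm:main}}, then $R_\psi(T)$ has degree $n$.
\end{cor}

The proof also applies without change to pencils that are not Calabi--Yau: see Remark \ref{rmk:general}.

\subsection{Plan of paper}

Section 2 fixes notation and proves the lemma on interior cohomology. Section 3 treats the family $Y_\psi$ and defines $R_\psi(T)$. Section 4 transfers this factor to the invertible pencils, and section 5 illustrates the result with quartic surfaces.

\section{Cohomological setup}

From now on, $k$ is either $\F_q$ with $\gcd(q,d)=1$ or $\C$, and $\psi \in k$. The case $k=\C$ is needed only for the last sentence of Theorem \ref{thm:main}.

\subsection{\'Etale cohomology}

Fix a prime $\ell$ invertible in $k$. For a quasiprojective scheme $W$ over $k$, let $H^i(W)$ and $H^i_c(W)$ be the ordinary and compactly supported \'etale cohomology of $W_{\kbar}$ with coefficients in $\Qlbar$. \emph{When the degree is omitted, it is $n-1$.} For $k=\F_q$, these spaces carry the geometric Frobenius automorphism $\Frob$.

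We use excision, smooth and proper base change, the trace formula, and the following two standard facts. See Milne \cite{Milne}, and Harder--Narasimhan \cite[Proposition 3.2.1]{HN} for quotients.

\begin{enumerate}
\item[(H1)] (Weak Lefschetz and Poincar\'e duality.) Let $X \subset \PP^n$ be a smooth hypersurface. Then $H^i(X)=H^i(\PP^n)$ for $0 \leq i \leq 2n-2$ with $i \neq n-1$. In the middle degree, cup product is a perfect pairing and there is an orthogonal decomposition $H(X)=H(\PP^n)\oplus \Hprim(X)$. Over $\F_q$, the trace formula therefore gives
\[ P_X(T)=\det(1-T\Frob \mid \Hprim(X)). \]
\item[(H2)] If a finite group $G$ acts on $W_{\kbar}$, then pullback gives $H^i(W/G)\simeq H^i(W)^G$ and $H^i_c(W/G) \simeq H^i_c(W)^G$. Pullback along a finite, surjective, radicial morphism is an isomorphism on $H^i$ and on $H^i_c$.
\end{enumerate}

Since the coefficients have characteristic zero, taking invariants under a finite group is exact.

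\subsection{Interior cohomology}

\begin{defn}
The \defi{interior cohomology} of $W$ is $H_!(W):=\im\bigl(H_c(W) \to H(W)\bigr)$.
\end{defn}

Let $\TT \subset \PP^n$ be the torus where no coordinate vanishes. For a hypersurface $X \subset \PP^n$, put $X^\circ := X \cap \TT$ and $\partial X := X \smallsetminus X^\circ$, and let $r\colon H(X) \to H(X^\circ)$ be restriction.

\begin{lem}\label{lem:interior}
Let $X \subset \PP^n$ be a smooth hypersurface.
\begin{enumerate}[\upshape(a)]
\item We have $H_!(X^\circ) \subseteq r(\Hprim(X))$.
\item If the restriction $\Hprim(X) \to H(\partial X)$ is zero, then $r$ maps $\Hprim(X)$ isomorphically onto $H_!(X^\circ)$.
\end{enumerate}
\end{lem}

\begin{proof}
The map $H_c(X^\circ) \to H(X^\circ)$ is $r \circ e$, where $e\colon H_c^*(X^\circ) \to H^*(X)$ is extension by zero. The map $r$ kills $H(\PP^n)$, because $X^\circ \subset \A^n \subset \PP^n$ and $H^{n-1}(\A^n)=0$. Hence
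\[ H_!(X^\circ) = r(e(H_c(X^\circ))) \subseteq r(H(X)) = r(\Hprim(X)), \]
which is (a).

Under the hypothesis of (b), the exact sequence $H_c(X^\circ) \to H(X) \to H(\partial X)$ shows that $\Hprim(X) \subseteq e(H_c(X^\circ))$. So the inclusion in (a) is an equality. If $v \in \Hprim(X)$ has $r(v)=0$, then $v \cup e(u)=e(r(v) \cup u)=0$ for all $u \in H_c(X^\circ)$. Thus $v$ is orthogonal to $\Hprim(X)$, and $v=0$ by (H1).
\end{proof}

\section{Generalized Dwork family}

We first treat the family $Y_\psi$ of \eqref{eqn:Y}, for which everything can be read off from the Fermat fiber.

\subsection{Basic properties}

\begin{lem}\label{lem:smooth}
If $\prod_i(\psi q_i)^{q_i} \neq 1$, then $Y_\psi$ is smooth.
\end{lem}

\begin{proof}
Let $z$ be a singular point. Applying $z_i\,\partial/\partial z_i$ to \eqref{eqn:Y} and dividing by $d$ gives $z_i^d=\psi q_i z^{\bq}$ for all $i$. Some $z_i$ is nonzero, so $z^{\bq} \neq 0$. Raise the $i$th equation to the power $q_i$, take the product over $i$, and cancel $(z^{\bq})^d$. The result is $\prod_i (\psi q_i)^{q_i}=1$.
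\end{proof}

The group $M:=\mu_d^{n+1}/\mu_d \subset \TT(\kbar)$ acts on the Fermat hypersurface $Y_0$ by scaling coordinates. Fix an isomorphism $\mu_d(\kbar)\simeq\mu_d(\Qlbar)$. The characters of $M$ are then the maps $\lambda \mapsto \lambda^c$, where $c \in (\Z/d\Z)^{n+1}$ and $\sum_i c_i=0$. We use the following classical fact \cite[\S 7]{DeligneHC}, \cite[\S 3]{Katz09}; a verification is recalled in Remark \ref{rmk:fermat}.

\begin{enumerate}
\item[(H3)] As a representation of $M$, the space $\Hprim(Y_0)$ is the direct sum of the characters $c$ with $c_i \neq 0$ for all $i$, each occurring once.
\end{enumerate}

The vector $\bq$ defines a character of $M$. Its kernel $\Gamma:=\{\lambda \in M : \lambda^{\bq}=1\}$ acts on every $Y_\psi$.

\subsection{The common factor}

Over $\F_q$, the group $\Gamma$ is Galois stable, so $\Frob$ preserves the $\Gamma$-invariants in cohomology. For $Y_\psi$ smooth, we define
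\begin{equation}\label{eqn:R}
R_\psi(T):=\det(1-T\Frob \mid \Hprim(Y_\psi)^\Gamma).
\end{equation}

\begin{prop}\label{prop:Y}
Suppose that $Y_\psi$ is smooth.
\begin{enumerate}[\upshape(a)]
\item The restriction $\Hprim(Y_\psi) \to H(\partial Y_\psi)$ is zero.
\item We have $\dim \Hprim(Y_\psi)^\Gamma=D(\bq)$.
\item If $k=\F_q$, then $R_\psi(T)$ lies in $1+T\Z[T]$ and has degree $D(\bq)$.
\end{enumerate}
\end{prop}

\begin{proof}
We first reduce (a) and (b) to $\psi=0$. The parameters of the smooth fibers form a connected open set $S \subseteq \A^1_{\kbar}$ containing $0$. By smooth and proper base change, the spaces $\Hprim(Y_t)$ for $t \in S$ are the stalks of a lisse sheaf $\mathcal P$ with an action of $\Gamma$. Hence the dimension in (b) is constant on $S$. Since every $q_i$ is positive, the boundary $\partial Y_t=\partial Y_0$ does not depend on $t$. The maps in (a) are therefore the stalks of a morphism from $\mathcal P$ to the constant sheaf $H(\partial Y_0)$. A morphism of lisse sheaves on $S$ is zero as soon as it is zero on one stalk.

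Now let $\psi=0$. Stratify $\partial Y_0$ according to which coordinates vanish. Each stratum is stable under $M$ and lies in some hyperplane $z_i=0$, on which the $i$th factor $\mu_d$ acts trivially. So every character $c$ in the compactly supported cohomology of a stratum has some $c_i=0$. By excision, the same is true of $H(\partial Y_0)$. No such character occurs in $\Hprim(Y_0)$ by (H3), and restriction is $M$-equivariant. This proves (a).

The characters of $M$ that are trivial on $\Gamma$ are the multiples $j\bq$ with $j \in \Z/d\Z$. They are distinct, since $\gcd(q_0,\dots,q_n)=1$. By (H3) and \eqref{eqn:D}, exactly $D(\bq)$ of them occur in $\Hprim(Y_0)$, each once. This proves (b).

For (c), the quotient $Y_\psi/\Gamma$ is a projective variety defined over $\F_q$, and $\Gamma$ acts trivially on $H^*(\PP^n)$. By (H1), (H2), and the trace formula,
\[ R_\psi(T)^{(-1)^n}=Z(Y_\psi/\Gamma,T)\prod_{i=0}^{n-1}(1-q^iT). \]
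The right side lies in the multiplicative group $1+T\Z[[T]]$, so the polynomial $R_\psi(T)$ does too. Its degree is given by (b).
\end{proof}

\begin{rmk}\label{rmk:fermat}
Fact (H3) can be checked by comparing traces. Base change over $\Z[\mu_d,1/(d\ell)]$ reduces it to singular cohomology over $\C$. Let $\lambda \in \mu_d^{n+1}$, and for $\eta \in \mu_d$ put $m_\eta:=\#\{i : \lambda_i=\eta\}$. The fixed locus of $\lambda$ on $Y_0$ is a disjoint union of Fermat hypersurfaces in $m_\eta$ variables, of Euler characteristics $m_\eta+((1-d)^{m_\eta}-1)/d$. As $\lambda$ has finite order, these add up to its Lefschetz number $n+(-1)^{n-1}\Tr(\lambda \mid \Hprim(Y_0))$. Therefore
\[
\Tr(\lambda \mid \Hprim(Y_0))=\frac{(-1)^{n+1}}{d}\sum_{\eta\in\mu_d}(1-d)^{m_\eta}
=\frac1d\sum_{\eta\in\mu_d}\prod_{i=0}^n\sum_{c_i=1}^{d-1}(\lambda_i/\eta)^{c_i}=\sum_c\lambda^c,
\]
where the last sum runs over the characters listed in (H3).
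\end{rmk}

\section{Proof of the main result}

\subsection{Group invariance}\label{sec:group}

We treat $X_{A,\psi}$ and $Y_\psi$ together. Let $a_0,\dots,a_n,b \in \Z_{\geq 0}^{n+1}$ be vectors with equal coordinate sums, such that the $a_i$ are linearly independent and $\sum_i q_ia_i=db$. Consider the hypersurface in $\PP^n$ given by
\begin{equation}\label{eqn:general}
X\colon\quad F:=x^{a_0}+\dots+x^{a_n}-d\psi\, x^b=0.
\end{equation}
It is preserved by the group
\[ G:=\{\lambda \in \TT(\kbar) : \lambda^{a_i-b}=1 \text{ for all $i$}\}. \]
We need two cases.
\begin{itemize}
\item For the rows of $A$ and $b=(1,\dots,1)$, the relation $\sum_i q_ia_i=db$ is \eqref{eqn:weights}, and $X=X_{A,\psi}$. The image of $\SL(F_A)$ in $\TT(\kbar)$ lies in $G$.
\item For $x^{a_i}=x_i^d$ and $b=\bq$, we get $X=Y_\psi$. After scaling so that $\lambda_0=1$, the equations of $G$ read $\lambda_i^d=\lambda^{\bq}=1$. Thus $G=\Gamma$.
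\end{itemize}

\begin{lem}\label{lem:cover}
Let $X$ and $G$ be as above.
\begin{enumerate}[\upshape(a)]
\item The group $G$ is finite, and there is an isomorphism $H_!(V_\psi) \simeq H_!(X^\circ)^G$. It commutes with $\Frob$ when $k=\F_q$.
\item If $X$ is smooth, then so is $Y_\psi$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\gcd(q_0,\dots,q_n)=1$, the group $\TT':=\{y \in \G_m^{n+1} : y^{\bq}=1\}$ is a torus of dimension $n$, with character lattice $\Z^{n+1}/\Z\bq$. The relation $\sum_i q_i(a_i-b)=0$ gives a homomorphism
\[ \phi\colon \TT \to \TT', \qquad \phi(x):=(x^{a_0-b},\dots,x^{a_n-b}), \]
defined over $k$. Dividing \eqref{eqn:general} by $x^b$ shows that $X^\circ=\phi^{-1}(V_\psi)$.

Suppose that $\sum_i c_i(a_i-b)=0$ with $c \in \Z^{n+1}$. Substituting $b=\frac1d\sum_i q_ia_i$ and using the independence of the $a_i$, we find that $c \in \Q\bq\cap\Z^{n+1}=\Z\bq$. So $\phi$ induces an injection of character lattices. Both have rank $n$, so $\phi$ is an isogeny and $G=(\ker\phi)(\kbar)$ is finite.

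Over $\kbar$, the isogeny $\phi$ is the quotient by $G$ followed by a purely inseparable isogeny. Hence $X^\circ/G \to V_\psi$ is finite, surjective, and radicial. By (H2), pullback along $\phi$ identifies the map $H_c(V_\psi) \to H(V_\psi)$ with the map $H_c(X^\circ)^G \to H(X^\circ)^G$. Taking images proves (a).

If $Y_\psi$ is singular, then $y=(\psi q_0,\dots,\psi q_n)$ is a point of $V_\psi$ by Lemma \ref{lem:smooth}. Choose $x \in X^\circ(\kbar)$ with $\phi(x)=y$. For every $j$ we have
\[ x^{-b}\,x_j\frac{\partial F}{\partial x_j}(x)=\sum_i a_{ij}\psi q_i-d\psi b_j=0, \]
so $X$ is singular at $x$. This proves (b).
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem \textup{\ref{thm:main}}]
Let $X=X_{A,\psi}$ be a smooth fiber over $k$, with group $G$ as in section \ref{sec:group}. By Lemma \ref{lem:cover}(b), $Y_\psi$ is smooth. We then have
\begin{equation}\label{eqn:chain}
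\Hprim(Y_\psi)^\Gamma \;\simeq\; H_!(Y_\psi^\circ)^\Gamma \;\simeq\; H_!(V_\psi) \;\simeq\; H_!(X^\circ)^G \;\subseteq\; r\bigl(\Hprim(X)^G\bigr).
\end{equation}
The first isomorphism comes from Lemma \ref{lem:interior}(b), which applies by Proposition \ref{prop:Y}(a). The next two are Lemma \ref{lem:cover}(a), for $Y_\psi$ and for $X$. The inclusion follows from Lemma \ref{lem:interior}(a) by taking $G$-invariants.

Let $k=\F_q$. All the maps in \eqref{eqn:chain} commute with $\Frob$, so $\Hprim(Y_\psi)^\Gamma$ is a subquotient of $\Hprim(X)$ as a Frobenius module. Therefore $R_\psi(T)$ divides $P_{X_{A,\psi}}(T)$. The definition \eqref{eqn:R} involves only $\bq$, $\psi$, and $\F_q$, so the same polynomial divides $P_{X_{B,\psi}}(T)$. By Proposition \ref{prop:Y}(c), it lies in $1+T\Z[T]$ and has degree $D(\bq)$.

Now let $k=\C$ and $\psi=t$. By Proposition \ref{prop:Y}(b) and \eqref{eqn:chain},
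\[ D(\bq) \leq \dim \Hprim(X_{A,t})^G \leq \dim \Hprim(X_{A,t})^{\SL(F_A)}. \]
The last dimension is the same in \'etale and in singular cohomology, which gives the final assertion.
\end{proof}

\begin{rmk}\label{rmk:general}
The proof used only that $X$ is smooth and of the form \eqref{eqn:general}. So $R_\psi(T)$ divides $P_X(T)$ for every such hypersurface over $\F_q$, of any degree, even when the characteristic divides $\det(a_{ij})$.
\end{rmk}

\begin{rmk}
Raising the coordinates to a common power identifies the quotient of Kloosterman's cover by its full group of diagonal symmetries with $Y_\psi/\Gamma$. Under his hypotheses, $R_\psi(T)$ is therefore the polynomial that he matches in \cite[\S 2]{Kloosterman} with the factor attached to the holomorphic form in \cite{DKSSVW}. This identification plays no part in our proof.
\end{rmk}

\section{Quartic K3 surfaces}

\subsection{Pencils of K3 surfaces}

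We close with two examples for $n=3$, taken from \cite[\S 5]{DKSSVW}.

\begin{exm}
The polynomials
\[ x_0^4+x_1^4+x_2^4+x_3^4 \qquad\text{and}\qquad x_0^3x_1+x_1^3x_2+x_2^3x_3+x_3^3x_0 \]
have dual weights $(1,1,1,1)$. On the torus, their pencils are covers of degrees $16$ and $5$ of the surface
\[ V_\psi\colon\quad y_0+y_1+y_2+y_3=4\psi, \quad y_0y_1y_2y_3=1. \]
For odd $q$, the smooth fibers share the cubic factor given by $H_!(V_\psi)$. Here $Y_\psi$ is the first pencil itself, whereas the common cover of \cite{Kloosterman} has degree $80$.
\end{exm}

\begin{exm}
The polynomials
\[ x_0^3x_1+x_1^4+x_2^4+x_3^4 \qquad\text{and}\qquad x_0^3x_1+x_1^4+x_2^3x_3+x_3^3x_2 \]
have dual weights $(4,2,3,3)$, so $d=12$. The residues counted in \eqref{eqn:D} are $j=1,2,5,7,10,11$. For $\gcd(q,6)=1$, the smooth fibers thus share an integral factor of degree $6$. In \cite{DKSSVW}, the general theorem leaves the degree at $6$ or $7$, and a study of N\'eron--Severi ranks is used to decide between them.
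\end{exm}

\end{document}
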